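# A short proof of De Thélin's lower bound for the Hausdorff dimension of the Green current

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin proved that the support of the Green current of a meromorphic map has Hausdorff dimension at least $2(k-s)+(\log d_s)/\chi_1$, provided that convergence to the current is exponential. His proof builds horseshoes and a laminar current. We give a proof that works along a single typical orbit. Its only geometric step is that a proper holomorphic map between domains of $\mathbb C^k$ is onto. It uses no stable manifolds, graph transforms or coding, and it does not use the hyperbolicity of the measure.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $k$ with a Hermitian form $\omega$. Let $f$ be a dominant meromorphic self-map with indeterminacy set $I$. Let $X_n$ be the open set of points $x$ such that $x,f(x),\dots,f^{n-1}(x)\notin I$. We regard
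$$\sigma_{n,p}=(f^n)^*\omega^p\wedge\omega^{k-p}$$
as a positive measure on $X_n$, extended by zero to $X$. When $X$ is Kähler, the dynamical degrees are $d_p=\lim_n\sigma_{n,p}(X)^{1/n}$.

Call an invariant ergodic probability measure $\mu$ *admissible* if $0<h_\mu(f)<\infty$ and $\log\operatorname{dist}(\cdot,I)\in L^1(\mu)$. We set $\operatorname{dist}(\cdot,\emptyset)=1$. Such a measure has Lyapunov exponents $+\infty>\chi_1\ge\dots\ge\chi_k\ge-\infty$.

### Known results

For holomorphic endomorphisms of $\mathbb P^2$, Briend showed that the Green current has Hölder potentials. Its support therefore has dimension greater than $2$ (see [S, §1.7]). For meromorphic maps the potentials need not be continuous, and the known bounds are the following theorems of De Thélin [DT2].

**Theorem A.** *Let $(X,\omega)$ be Kähler, let $1\le s\le k-1$, and assume $d_p<d_s$ for all $p\ne s$. Let $\mu$ be an admissible measure of entropy $\log d_s$. Assume that there are a current $T^+$ and $\alpha>0$ such that, for every smooth $(k-s,k-s)$-form $\Phi$,*
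$$\left|\langle d_s^{-n}(f^n)^*\omega^s-T^+,\Phi\rangle\right|\le e^{-\alpha n}\qquad\text{for } n\ge n_0(\Phi).$$
*Then*
$$\dim_H\operatorname{supp}T^+\ \ge\ 2(k-s)+\frac{\log d_s}{\chi_1}.$$

**Theorem B.** *Let $f$ be a birational map of a compact Kähler surface, with $d_1>1$, that satisfies the Bedford–Diller condition*
$$\sum_{n\ge0}d_1^{-n}\log\operatorname{dist}\big(f^n(I(f^{-1})),I(f)\big)>-\infty .$$
*Let $\chi_1$ be the largest exponent of $\mu=T^+\wedge T^-$. Then $\dim_H\operatorname{supp}T^+\ge2+(\log d_1)/\chi_1>2$.*

The only proof I know is that of [DT2]. It starts from the hyperbolicity of $\mu$ [DT1, Dup]. It then uses the meromorphic version of Katok's horseshoe construction [DN], which rests on recurrence to Pesin sets and on graph transforms. This gives a family of stable manifolds coded by a Bernoulli shift. The associated laminar current is shown by approximation to be supported in $\operatorname{supp}T^+$, and its local dimension is estimated.

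Related work includes [DV], on the dimension of currents carrying measures of large entropy. For automorphisms, [BBR] uses exponential convergence to show that measures of large entropy are carried by $\operatorname{supp}T^+\cap\operatorname{supp}T^-$.

### What is new

The main contribution is the proof. It also gives a more general statement, with no Green current, no Kähler assumption, and no hyperbolicity or maximality of the entropy.

**Theorem C.** *Let $\mu$ be admissible. Let $p$ be the number of its exponents that are $\ge0$, and let $q=k-p$. Let $K\subset X$ be closed and let $t<h_\mu(f)$. Suppose that*
$$\sigma_{n,p}(E)=O(e^{tn})\qquad\text{for every compact set }E\subset X\setminus K .$$
*Then $K\neq\emptyset$, $\chi_1>0$, and $\dim_HK\ge 2q+h_\mu(f)/\chi_1$.*

Theorem C is proved in §§3–4 from four classical facts recalled in §2. The first three are also inputs to the original proof. Theorems A and B are deduced in §5. The auxiliary coding theorem of [DT2] is not needed.

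Several ideas are borrowed. Comparing entropy with volume growth goes back to Gromov [G] and Newhouse [N], and the passage from Bowen balls to dimension follows Young [Y]. Playing the entropy against the small mass of $\sigma_{n,s}$ off $\operatorname{supp}T^+$ is De Thélin's idea. Describing an orbit segment by its initial stable and final unstable coordinates is the classical "cross form" of Shilnikov; compare the crossed mappings of [HO].

## 2. Classical tools

Fix charts $\tau_x:\mathbb B\to X$, defined on the unit ball of $\mathbb C^k$, with $\tau_x(0)=x$. We obtain them from a finite atlas by translations, with Borel dependence on $x$. They are uniformly bi-Lipschitz, and $\tau_x(\mathbb B)$ contains a ball of fixed radius about $x$. Put $f_x=\tau_{f(x)}^{-1}\circ f\circ\tau_x$ and $x_j=f^j(x)$. Let $\mu$ be admissible.

**(T1) Łojasiewicz inequality** [DD, Lemme 2.1]. There are $C,N\ge1$ with $\|Df(x)\|\le C\operatorname{dist}(x,I)^{-N}$.

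Hence, for a small constant $c_0$, the map $f_x$ is holomorphic with values in $\mathbb B$ on the ball of radius $\rho(x)=c_0\operatorname{dist}(x,I)^N$. The image of this ball under $\tau_x$ avoids $I$. By Birkhoff's theorem, $\log\rho(x_j)=o(j)$ for $\mu$-a.e. $x$.

**(T2) Oseledets–Pesin reduction.** Let $\varepsilon>0$. For $\mu$-a.e. $x$ there are matrices $P_j\in GL_k(\mathbb C)$, with $\log\|P_j^{\pm1}\|=o(j)$, such that
$$A_j=P_{j+1}^{-1}\,Df_{x_j}(0)\,P_j$$
is block diagonal. There is one block for each distinct exponent, in decreasing order, and its size is the multiplicity. The block of a finite exponent $\kappa$ has its singular values in $[e^{\kappa-\varepsilon},e^{\kappa+\varepsilon}]$. The block of $-\infty$, if present, has norm at most $e^{-4\varepsilon}$.

This is a theorem on linear cocycles, applied on the natural extension. See [KH, Theorem S.2.10] for invertible matrices, and [N, Theorem 2.3] or [Ba, §3] for singular ones.

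**(T3) Brin–Katok theorem** [BK]. For $x\in X_n$ put
$$B_n(x,\delta)=\{y\in X_n:\ \operatorname{dist}(f^jx,f^jy)<\delta\ \text{ for }0\le j\le n\},$$
and put $B_n(x,\delta)=\emptyset$ for $x\notin X_n$. Then for $\mu$-a.e. $x$,
$$\lim_{\delta\to0}\ \liminf_{n\to\infty}\ -\tfrac1n\log\mu(B_n(x,\delta))\ \ge\ h_\mu(f).$$
The discontinuity of $f$ is harmless: apply the theorem to the shift on the compact space $X^{\mathbb N}$, with the image of $\mu$ under $x\mapsto(x_j)_{j\ge0}$.

**(T4) Proper maps** [R, §15.1]. A proper holomorphic map from a nonempty open subset of $\mathbb C^k$ to a connected open subset of $\mathbb C^k$ is onto. Indeed, its fibres are compact analytic sets, hence finite, so the map is open as well as closed.

## 3. Three lemmas

The first lemma is our only use of entropy.

**Lemma 1.** *Let $h<h_\mu(f)$. There are $\delta>0$ and a Borel set $G$ with $\mu(G)>0$ such that, for every sequence $(m_n)$ of positive Borel measures on $X$,*
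$$\sum_ne^{-nh}m_n(X)<\infty\quad\Longrightarrow\quad\sum_nm_n(B_n(x,\delta))<\infty\ \text{ for }\mu\text{-a.e. }x\in G .$$

*Proof.* By (T3), there are $\delta$, $C$ and a set $G$ of positive measure such that $\mu(B_n(x,2\delta))\le Ce^{-nh}$ for all $x\in G$ and all $n$. If $B_n(y,\delta)$ contains a point $x\in G$, then it is contained in $B_n(x,2\delta)$. So $\mu(G\cap B_n(y,\delta))\le Ce^{-nh}$ for every $y\in X$.

The relation $y\in B_n(x,\delta)$ is open and symmetric, so Fubini's theorem gives
$$\int_Gm_n(B_n(x,\delta))\,d\mu(x)=\int_X\mu(G\cap B_n(y,\delta))\,dm_n(y)\le Ce^{-nh}m_n(X).$$
Now sum over $n$. ∎

Let $p,q$ be as in Theorem C, and put $\chi=\max(\chi_1,0)$. For $z=(u,v)\in\mathbb C^p\times\mathbb C^q$, write $|z|=\max(|u|,|v|)$, with Euclidean norms on the factors. Put $\Delta=\{|z|<1\}$. From now on, $\varepsilon>0$ is so small that every negative exponent is at most $-5\varepsilon$.

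The second lemma gives the usual Lyapunov charts, shrunk at the rate $e^{-3\varepsilon j}$. The shrinking makes the maps almost linear. It also turns zero exponents into expansion, which is why hyperbolicity is not needed.

**Lemma 2.** *Let $\delta>0$. For $\mu$-a.e. $x$ there are constants $c>0$ and $\theta<1$, injective holomorphic maps $\psi_j:\Delta\to B(x_j,\delta)\setminus I$, and holomorphic maps $g_j:\Delta\to\mathbb C^k$ with $g_j(0)=0$, such that for all $j\ge0$:*

*(a) $f\circ\psi_j=\psi_{j+1}\circ g_j$ on $g_j^{-1}(\Delta)$;*

*(b) $\psi_j^*\omega\ge c\,e^{-7\varepsilon j}\,dd^c(|u|^2+|v|^2)$;*

*(c) if $z=(u,v)\in\Delta$ and $z'=(u',v')=g_j(z)$, then $\max(|u|,|v'|)\le\theta\max(|z|,|z'|)$;*

*(d) $g_j$ is $e^{\chi+5\varepsilon}$-Lipschitz.*

*Proof.* Take $x$ as in (T1) and (T2). For $r>0$ put $r_j=re^{-3\varepsilon j}$ and
$$\psi_j(z)=\tau_{x_j}(r_jP_jz),\qquad g_j(z)=r_{j+1}^{-1}P_{j+1}^{-1}f_{x_j}(r_jP_jz).$$
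The quantities $\|P_j^{\pm1}\|$ and $\rho(x_j)$ are $e^{o(j)}$. So if $r$ is small, then for all $j$ the set $r_jP_j\Delta$ lies in the ball of radius $\rho(x_j)/2$, and $\psi_j(\Delta)\subset B(x_j,\delta)\setminus I$. Property (a) is immediate. Property (b) holds because $r_j^2\|P_j^{-1}\|^{-2}=e^{-6\varepsilon j+o(j)}$.

By Cauchy's estimates, on $\Delta$ we have
$$\|D^2g_j\|\le \mathrm{const}\cdot\frac{r_j^2}{r_{j+1}}\,\|P_{j+1}^{-1}\|\,\|P_j\|^2\rho(x_j)^{-2}=r\,e^{-3\varepsilon j+o(j)} ,$$
where the term $o(j)$ does not depend on $r$. Put $\eta=(1-e^{-\varepsilon})/2$. If $r$ is small, every $g_j$ therefore differs from its linear part $e^{3\varepsilon}A_j$ by an $\eta$-Lipschitz map vanishing at $0$.

The linear part multiplies $|u|$ by at least $e^{\varepsilon}$ and $|v|$ by at most $e^{-\varepsilon}$. Hence
$$|u|\le e^{-\varepsilon}|z'|+\eta|z|,\qquad|v'|\le e^{-\varepsilon}|z|+\eta|z| .$$
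This gives (c) with $\theta=e^{-\varepsilon}+\eta<1$. Finally, $\operatorname{Lip}g_j\le e^{\chi+4\varepsilon}+\eta\le e^{\chi+5\varepsilon}$. ∎

For $z\in\Delta$ put $z_0=z$, and $z_{j+1}=g_j(z_j)$ as long as $z_j\in\Delta$. Write $z_j=(u_j,v_j)$. The set
$$\Delta_n=\{z:\ z_0,\dots,z_n\in\Delta\}$$
is open and contains $0$. By (a),
$$f^n(\psi_0(z))=\psi_n(z_n)\ \text{ for }z\in\Delta_n,\qquad\psi_0(\Delta_n)\subset B_n(x,\delta).\tag{1}$$

The third lemma replaces the construction of invariant manifolds.

**Lemma 3.** *Define $\Pi_n:\Delta_n\to\Delta$ by $\Pi_n(z)=(u_n,v_0)$. Then $|\Pi_n(z)|=\max_{0\le j\le n}|z_j|$, and $\Pi_n$ is onto.*

*Proof.* Let $M=\max_{j\le n}|z_j|$. By (c), the numbers $|u_0|,\dots,|u_{n-1}|$ and $|v_1|,\dots,|v_n|$ are all at most $\theta M$. Hence $M=\max(|u_n|,|v_0|)$.

For $b<1$, the preimage of $b\overline\Delta$ is therefore $\{z:|z_0|,\dots,|z_n|\le b\}$, which is compact. So $\Pi_n$ is proper, and (T4) applies. ∎

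## 4. Proof of Theorem C

Write $\sigma_n=\sigma_{n,p}$. Fix $h$ with $\max(t,0)<h<h_\mu(f)$, and take $\delta$ and $G$ from Lemma 1. Take $\varepsilon$ so small that $t+8k\varepsilon<h$, and put $\lambda=\chi+6\varepsilon$. We shall prove that
$$\mathcal H^{2q+h/\lambda}(K)>0,\tag{2}$$
where $\mathcal H$ denotes Hausdorff measure. The theorem follows on letting $\varepsilon\to0$ and then $h\to h_\mu(f)$. In particular, $\dim_HK\le2k$ forces $\chi>0$, so $\chi=\chi_1$.

Suppose that (2) fails. Then there is a sequence of balls $B(y_i,R_i)$, with $0<R_i\le1$ and $\sum_iR_i^{2q+h/\lambda}<\infty$, such that each point of $K$ lies in $B(y_i,R_i)$ for infinitely many $i$. Enlarging each radius by a factor of at most $e^\lambda$, we may assume that $R_i=e^{-\lambda n_i}$ with integers $n_i\to\infty$.

**Choice of one orbit.** We apply Lemma 1 to countably many sequences of measures.

- The first is $m_n=\sum_{i:\,n_i=n}R_i^{2q}\,[y_i]$, where $[y]$ is the Dirac mass at $y$. Here $\sum_n e^{-nh}m_n(X)=\sum_iR_i^{2q+h/\lambda}<\infty$.
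- The others are $m_n=e^{8k\varepsilon n}\sigma_n|_E$, where $E$ runs through a countable exhaustion of $X\setminus K$ by compact sets. Here the series converges because $t+8k\varepsilon<h$.

Since $\mu(G)>0$, there is a point $x$ that has the charts of Lemma 2 and satisfies
$$\sum_{i:\ y_i\in B_{n_i}(x,\delta)}R_i^{2q}<\infty,\tag{3}$$
$$\sigma_n(E\cap B_n(x,\delta))=O(e^{-8k\varepsilon n})\quad\text{for every compact }E\subset X\setminus K.\tag{4}$$
Fix this point, and consider the compact set
$$Z=\{z\in\Delta:\ \psi_0(z)\in K\ \text{ and }\ |z_j|\le\tfrac12\text{ for all }j\ge0\}.$$
We show that (4) implies $\mathcal H^{2q}(Z)>0$, while (3) implies $\mathcal H^{2q}(Z)=0$. If $q=0$, then $\mathcal H^0$ is counting measure and the argument is unchanged.

**Step 1: $\mathcal H^{2q}(Z)>0$.** It suffices to show that the projection of $Z$ to $\mathbb C^q$ contains every point $a$ with $|a|<\frac12$. For $n$ so large that $|a|+\frac1n\le\frac12$, put
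$$Q_n=\{(u,v):\ |u|\le\tfrac12,\ |v-a|\le\tfrac1n\},\qquad F_n=\Pi_n^{-1}(Q_n).$$
By Lemma 3, $\Pi_n(F_n)=Q_n$ and
$$F_n=\{z:\ |z_0|,\dots,|z_n|\le\tfrac12,\ |v_0-a|\le\tfrac1n\}.$$
So the sets $F_n$ are compact and decreasing.

By (1) and (b), on $\Delta_n$ we have
$$\psi_0^*(f^n)^*\omega\ge c\,e^{-7\varepsilon n}dd^c|u_n|^2,\qquad\psi_0^*\omega\ge c\,dd^c|v_0|^2 .$$
Inequalities between semipositive $(1,1)$-forms can be multiplied. Let $dV=(dd^c|u|^2)^p\wedge(dd^c|v|^2)^q$, a constant multiple of Lebesgue measure. The change of variables formula gives
$$\sigma_n(\psi_0(F_n))\ \ge\ c^ke^{-7k\varepsilon n}\int_{F_n}\Pi_n^*dV\ \ge\ c^ke^{-7k\varepsilon n}\int_{Q_n}dV\ =\ c'\,n^{-2q}e^{-7k\varepsilon n},\tag{5}$$
where $c'>0$ does not depend on $n$.

Suppose that some $E=\psi_0(F_{\ell})$ were disjoint from $K$. Then $\psi_0(F_n)\subset E\cap B_n(x,\delta)$ for all $n\ge\ell$, and (5) would contradict (4). So every $F_n$ meets $\psi_0^{-1}(K)$. By compactness, so does $\bigcap_nF_n$. This gives a point of $Z$ with $v_0=a$.

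**Step 2: $\mathcal H^{2q}(Z)=0$.** Let $J$ be the set of $i$ such that $B(y_i,R_i)$ meets $\psi_0(Z)$. Let $i\in J$ be large. Since $\psi_0$ is a chart and $Z\subset\frac12\overline\Delta$, we can write $y_i=\psi_0(w)$ with $|w-z|\le CR_i$ for some $z\in Z$. The constant $C$ does not depend on $i$.

By (d) and induction on $j$, for $0\le j\le n_i$ we have
$$|w_j-z_j|\le CR_i\,e^{(\chi+5\varepsilon)j}\le Ce^{-\varepsilon n_i}<\tfrac12,\qquad\text{and hence }w_j\in\Delta .$$
Thus $w\in\Delta_{n_i}$, and (1) gives $y_i\in B_{n_i}(x,\delta)$. It follows from (3) that $\sum_{i\in J}R_i^{2q}<\infty$.

Every tail of the family $(B(y_i,R_i))_{i\in J}$ covers $\psi_0(Z)$. Hence $\psi_0(Z)$ is $\mathcal H^{2q}$-null, and so is $Z$.

The two steps contradict each other. This proves (2) and Theorem C. ∎

## 5. The Green current

### Proof of Theorem A

Let $p$ be the number of nonnegative exponents of $\mu$. If $p\ne s$, choose $t$ with $\log d_p<t<\log d_s$. Then $\sigma_{n,p}(X)=O(e^{tn})$, so $K=\emptyset$ satisfies the hypothesis of Theorem C. This is impossible, so $p=s$.

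Now let $K=\operatorname{supp}T^+$, and let $E\subset X\setminus K$ be compact. Choose a smooth function $\varphi\ge0$ that equals $1$ on $E$ and has support disjoint from $K$. Then $\langle T^+,\varphi\,\omega^{k-s}\rangle=0$. So for large $n$,
$$\sigma_{n,s}(E)\le\langle(f^n)^*\omega^s,\varphi\,\omega^{k-s}\rangle\le d_s^ne^{-\alpha n}.$$
Apply Theorem C with $t=\log d_s-\alpha$. ∎

### Proof of Theorem B

We use the same facts about $f$ as [DT2] does. The measure $\mu$ is mixing and integrates $\log\operatorname{dist}(\cdot,I)$ [BD], and its entropy is $\log d_1$ [Duj]. Also $d_0=d_2=1$. By Theorem A, it remains to check that the convergence $d_1^{-n}(f^n)^*\omega\to T^+$, valid for suitably scaled $\omega$, is exponential.

By [BD, §2], there is a finite-dimensional space $\Omega$ of smooth closed $(1,1)$-forms containing $\omega$, together with linear maps $M:\Omega\to\Omega$ and $\gamma:\Omega\to L^1(X)$, such that
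$$(f^n)^*\omega=M^n\omega+dd^c\sum_{j=0}^{n-1}\gamma(M^{n-1-j}\omega)\circ f^j .$$
Here $M$ represents $f^*$ on $H^{1,1}$. The number $d_1$ is a simple eigenvalue of $M$, and the other eigenvalues have modulus at most $1$ [DF]. By [BD, Proposition 2.4], for each $b>1$ we have
$$\|\gamma(\xi)\circ f^j\|_{L^1}\le C_b\,b^j\|\xi\|\qquad(\xi\in\Omega,\ j\ge0).$$

Fix $1<b<d_1$ and take $\xi=(M-d_1)\omega$. Then $\|M^j\xi\|=O(b^j)$, and
$$(f^{n+1})^*\omega-d_1(f^n)^*\omega=M^n\xi+dd^c\Big(\gamma(\omega)\circ f^n+\sum_{j=0}^{n-1}\gamma(M^{n-1-j}\xi)\circ f^j\Big).$$
Paired with a smooth form $\Phi$, the right side is $O(nb^n)$. Divide by $d_1^{n+1}$ and sum from $n$ to infinity. This gives
$$\langle T^+-d_1^{-n}(f^n)^*\omega,\Phi\rangle=O\big(n(b/d_1)^n\big).$$
So Theorem A applies with any $0<\alpha<\log(d_1/b)$. ∎

## 6. Complements

**1. Measures of large entropy.** The proof of Theorem A gives $\dim_H\operatorname{supp}T^+\ge2(k-s)+h_\mu(f)/\chi_1$ for every admissible $\mu$ with
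$$h_\mu(f)>\max\Big(\log d_s-\alpha,\ \max_{p\ne s}\log d_p\Big).$$

**2. Ergodicity.** As in [DT2], we took $\mu$ ergodic. This loses nothing in Theorem A. No invariant measure has entropy above $\log d_s$ [DS], so almost every ergodic component of a measure of entropy $\log d_s$ has that entropy. Almost every component also inherits the integrability condition, and the theorem applies to it.

**3. Hyperbolicity.** The statement in [DT2] recalls from [DT1, Dup] that $\chi_s>0>\chi_{s+1}$ in Theorem A. We did not use this, and we proved $\chi_s\ge0>\chi_{s+1}$ along the way. The same lemmas give the remaining strict inequality.

Let $p'$ be the number of strictly positive exponents, and take $\varepsilon$ so small that they all exceed $5\varepsilon$. Put the zero exponents in the $v$-factor. For each $n$, repeat the proof of Lemma 2 for $0\le j\le n$ with the radii $r_j=re^{-3\varepsilon(2n-j)}$.

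These radii are no larger than before, so one value of $r$ works for all $n$. The linear parts are now $e^{-3\varepsilon}A_j$. Hence (c) and Lemma 3 hold for the splitting $\mathbb C^{p'}\times\mathbb C^{k-p'}$, and (b) holds with the factor $ce^{-12\varepsilon n}$. The computation (5), with $\Delta_n$ and $\Delta$ in place of $F_n$ and $Q_n$, gives for a.e. $x$
$$\sigma_{n,p'}(B_n(x,\delta))\ge c(x)\,e^{-12k\varepsilon n},\qquad c(x)>0.$$
If $p'\ne s$, choose $h$ and $\varepsilon$ with $\log d_{p'}+12k\varepsilon<h<\log d_s$. The last inequality then contradicts Lemma 1 for $m_n=e^{12k\varepsilon n}\sigma_{n,p'}$. So $p'=s$.

## References

[Ba] L. Backes, *On the periodic approximation of Lyapunov exponents for semi-invertible cocycles*, Discrete Contin. Dyn. Syst. 37 (2017), 6353–6368.

[BBR] F. Bianchi, S. Boymurodov, K. Rakhimov, *Convergence towards Green currents and supports of measures of large entropy on Kähler manifolds*, arXiv:2606.08746.

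[BD] E. Bedford, J. Diller, *Energy and invariant measures for birational surface maps*, Duke Math. J. 128 (2005); arXiv:math/0310002.

[BK] M. Brin, A. Katok, *On local entropy*, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983.

[DD] T.-C. Dinh, C. Dupont, *Dimension de la mesure d'équilibre d'applications méromorphes*, J. Geom. Anal. 14 (2004).

[DF] J. Diller, C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001).

[DN] H. De Thélin, F. Nguyen Van Sang, *Étude des mesures hyperboliques pour les applications méromorphes*, arXiv:1509.07679.

[DS] T.-C. Dinh, N. Sibony, *Regularization of currents and entropy*, Ann. Sci. École Norm. Sup. 37 (2004).

[DT1] H. De Thélin, *Sur les exposants de Lyapounov des applications méromorphes*, Invent. Math. 172 (2008).

[DT2] H. De Thélin, *A lower bound for the Hausdorff dimension of the Green current*, Michigan Math. J. 71 (2022), 687–704. Preprint version: *Minoration de la dimension de Hausdorff du courant de Green*, 2017.

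[Duj] R. Dujardin, *Laminar currents and birational dynamics*, Duke Math. J. 131 (2006).

[Dup] C. Dupont, *Large entropy measures for endomorphisms of $\mathbb{CP}^k$*, Israel J. Math. 192 (2012).

[DV] H. De Thélin, G. Vigny, *On the measures of large entropy on a positive closed current*, arXiv:1402.3396.

[G] M. Gromov, *On the entropy of holomorphic maps*, Enseign. Math. 49 (2003).

[HO] J. H. Hubbard, R. W. Oberste-Vorth, *Hénon mappings in the complex domain II*, in Real and Complex Dynamical Systems, Kluwer, 1995.

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

[N] S. Newhouse, *Entropy and volume*, Ergodic Theory Dynam. Systems 8* (1988).

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[S] N. Sibony, *Dynamique des applications rationnelles de $\mathbb P^k$*, Panoramas et Synthèses 8, Soc. Math. France, 1999.

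[Y] L.-S. Young, *Dimension, entropy and Lyapunov exponents*, Ergodic Theory Dynam. Systems 2 (1982).
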